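# A quarter of a derivative: stochastic flows and no-loss-no-gain for the stochastic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the incompressible Euler equations with additive noise on a compact Riemannian manifold of dimension $d$, possibly with boundary. For real $s>d/2+1$ and noise in $H^{s+1/4}$, we prove local well-posedness in $H^s$ and a no-loss-no-gain theorem outside one null set, independent of the initial time, the initial velocity and the force. The exponent $1/4$ is optimal on every manifold. Without a force, the worst-case loss of derivatives is positive and of order $1/s$.

## 1 Introduction

Ebin and Marsden [EM] solved the Euler equations as an ordinary differential equation on a group of Sobolev diffeomorphisms. They obtained a local flow and showed that the lifespan of a solution does not depend on the Sobolev index. Maurelli, Modin and Schmeding [MMS], and then Brzeźniak, Maurelli and Schmeding [BMS], carried this approach over to

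$$du+\Pi[\nabla_uu]\,dt=f\,dt+dW \tag{1.1}$$

on a compact manifold $K$. Here $\Pi$ is the Leray projection, $f$ is a force and $W$ is a Wiener process.

For integer $s>d/2+1$, Theorem A of [BMS] gives a maximal $H^s$ solution when the noise lies in $H^{s+2}$. Their Theorem B propagates $H^{s+1}$ regularity when the noise lies in $H^{s+3}$. In both results the exceptional null set depends on the data, and the authors point to the difficulty of constructing flows in infinite dimensions.

We determine how regular the noise must be for one null set to serve all data. The data may then depend on the whole path of $W$. Our first result is the following (see Theorem 4.4 for the precise statement).

**Theorem A (Stochastic flow).** *Let $s>d/2+1$ be real and let $W$ take values in $H^{s+1/4}$. Almost surely, for every initial time, every initial velocity in $H^s$ and every $f\in L^1_{\rm loc}H^s$, equation (1.1) has a unique maximal $H^s$ solution. It depends continuously on the initial velocity and the force.*

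The second result covers both directions of time (see Theorem 4.5).

**Theorem B (Pathwise no-loss-no-gain).** *Let $d/2+1<s<s'$ and let $W$ take values in $H^{s'+1/4}$. Almost surely, every $H^s$ solution with $f\in L^1_{\rm loc}H^{s'}$ which lies in $H^{s'}$ at one time is continuous in $H^{s'}$ throughout its lifespan.*

Thus the indices $s+2$ and $s+3$ of [BMS] become $s+\frac14$ and $s+\frac54$, with stronger conclusions. They cannot be lowered further (see Theorem 6.1).

**Theorem C (Optimality).** *On every $K$, for every $s>d/2+1$ and $\sigma<1/4$, there is an $H^{s+\sigma}$-valued noise with the following property. Almost surely, some force $f\in C_tH^s$ drives the fluid from rest out of $H^s$ instantly.*

The exponent has a simple explanation. A wave of frequency $N$ distinguishes particles at distance $1/N$, and a bounded force moves a particle that far in time $N^{-1/2}$. A force which knows the noise can therefore align $N^{1/2}$ Brownian increments of size $N^{-1/4}$. This amplifies the wave by $N^{1/4}$.

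One may hope that any positive margin suffices when $f=0$. This is false, although the margin does shrink as $s$ grows (see Theorems 7.1 and 7.2).

**Theorem D (No force).** *For $f=0$ and $s>(5d+1)/2$, Theorem A holds with noise in $H^{s+d/(2s-d-1)}$. For a suitable metric on $\mathbb T^d$ and every $s>d/2+1$, it fails with $f=0$ for some noise in $H^{s+1/(64s)}$.*

We do not determine the exact threshold for $f=0$.

Other well-posedness results for additive noise include [BF, MV, Kim, GV]; for rough transport noise see [CHLN]. For one fixed datum, Itô's formula is available and less regular noise can be allowed, compare [Kim]. Theorems C and D show that this cannot be made uniform in the data. The usual pathwise method, as in [BF], substitutes $v=u-W$. It treats $\nabla_uW$ as a force and so needs noise in $H^{s+1}$.

Our new ingredient is a bound for stochastic integrals along all possible particle paths at once. Chaining over a class of perturbations to obtain a single null set is an idea of Davie [Dav], put in entropy form by Shaposhnikov [Sha]. The deterministic tools are classical. We use Temam's pressure estimate [Tem], an iteration in the tradition of [Tem, KL], one-sided kernels as in [Ryc], and slowly varying weights as in [KT]. Warped metrics were used to build prescribed dynamics into the Euler equations by Tao [Tao].

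Section 2 collects Sobolev estimates and Section 3 proves the stochastic bound. Theorems A and B are proved in Section 4. Section 5 treats the Lagrangian form and global flows in dimension two. Sections 6 and 7 prove Theorems C and D.

### Notation and conventions

**1.1 (Manifolds).** $K$ is a compact connected oriented Riemannian manifold of dimension $d\ge2$, possibly with smooth boundary, with volume form $\mu$. We regard it as a domain in a closed manifold $\tilde K$ isometrically embedded in $\mathbb R^m$. Vector fields are then $\mathbb R^m$-valued functions. For any $u\colon K\to\mathbb R^m$ we put $\partial_uh=\langle u,\operatorname{grad}h\rangle$, componentwise in $h$.

The space $\mathfrak X^s_\mu$ consists of the divergence-free $H^s$ vector fields tangent to $\partial K$. The orthogonal projection $\Pi\colon L^2(K,\mathbb R^m)\to\mathfrak X^0_\mu$ is bounded on every $H^s$, $s\ge0$. With $G(u)=(1-\Pi)\partial_uu$, equation (1.1) reads

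$$du+\partial_uu\,dt=(G(u)+f)\,dt+dW.$$

**1.2 (Noise).** The filtration satisfies the usual assumptions. We write $W=\sum_k\beta_kw_k$, with independent Brownian motions $\beta_k$ and fields $w_k\in\mathfrak X^r_\mu$ such that $\sum_k\|w_k\|_{H^r}^2<\infty$. Here $r>d/2+1$. We fix an integer $n\ge r+3$.

**1.3 (Solutions).** For a fixed path of $W$, a *solution* on an interval $J$ is a map $u\in C(J,C^1\cap\mathfrak X^0_\mu)$ satisfying (1.1), integrated in time, in $L^2$. It is an *$H^s$-solution* if $u\in C(J,H^s)$. The energy estimate for the difference of two solutions gives

$$\sup_J\|u-u'\|_{L^2}\le\big(\|u(t_0)-u'(t_0)\|_{L^2}+\|f-f'\|_{L^1(J,L^2)}\big)\exp\Big(C\int_J\|u'\|_{C^1}\Big). \tag{1.2}$$

In particular solutions are unique for every path.

## 2 Preliminaries on Sobolev spaces

**2.1 (Dyadic decomposition).** Take finitely many charts with values in $\mathbb H=\{x_d\ge0\}$ and a subordinate partition of unity $(\chi_a)$. Choose $\phi\in C_c^\infty(\{y_d<0\})$ supported close to the origin, with integral one and vanishing moments of orders $1,\dots,n-1$. Put $\phi_j=2^{jd}\phi(2^j\cdot)$ for $j\ge0$, and $\phi_{-1}=0$. On $\mathbb H$, convolution with $\phi_j$ uses only values in $\mathbb H$. So we can define functions on $K$ by

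$$S_jh=\sum_a\phi_j*(\chi_ah),\qquad \Delta_jh=\Big(2^{-j|\alpha|}\partial^\alpha(\phi_j-\phi_{j-1})*(\chi_ah)\Big)_{a,\,|\alpha|\le n}.$$

Both operators are uniformly bounded on $C^1$, and $S_j\to1$ strongly on $H^s$ for $0\le s\le n$. Set

$$E_j(h)=\inf\big\{2^{-j}\|h_0\|_{H^1}+2^{-jn}\|h_1\|_{H^n}: h=h_0+h_1\big\}.$$

Young's inequality and the moment conditions, applied to $h_0$ and $h_1$ separately, give

$$\|h-S_jh\|_{L^2}+2^{-j}\|h-S_jh\|_{H^1}+2^{-jn}\|S_jh\|_{H^n}+\|\Delta_jh\|_{L^2}+2^{-jn}\|\Delta_jh\|_{H^n}\lesssim E_j(h). \tag{2.1}$$

A *weight* is a positive sequence with $4\le\lambda_{j+1}/\lambda_j\le2^{n-1}$. We put $\|h\|_\lambda^2=\sum_j\lambda_j^2\|\Delta_jh\|_{L^2}^2$.

**2.2 Lemma.** *Uniformly in the weight, $\|h\|_\lambda^2\asymp\sum_j\lambda_j^2E_j(h)^2$. For $\lambda_j=2^{js}$ with $2\le s\le n-1$, this is equivalent to $\|h\|_{H^s}^2$.*

*Proof.* One inequality is (2.1). For the other, write $h=\sum_i(S_i-S_{i-1})h$. The $i$-th term has $H^k$ norm $\lesssim2^{ik}\|\Delta_ih\|_{L^2}$ for $k\le n$. Hence

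$$E_j(h)\lesssim\sum_{i>j}2^{i-j}\|\Delta_ih\|_{L^2}+\sum_{i\le j}2^{(i-j)n}\|\Delta_ih\|_{L^2},$$

and Young's inequality for sequences applies. The last claim is real interpolation between $H^1$ and $H^n$. ∎

**2.3 Lemma.** *For $u,h\in C^1$,*

$$\|[\partial_u,\Delta_j]h\|_{L^2}\lesssim\|u\|_{C^1}E_j(h)+\|h\|_{C^1}E_j(u). \tag{2.2}$$

*For $u,u'\in\mathfrak X^s_\mu$ with $s>d/2+1$,*

$$E_j(G(u))\lesssim\|u\|_{C^1}E_j(u),\qquad\|G(u)-G(u')\|_{L^2}\lesssim\|u-u'\|_{L^2}\|u+u'\|_{C^1}. \tag{2.3}$$

*Proof.* We claim that the bilinear expression $B(u,h)=[\partial_u,\Delta_j]h$ is bounded in $L^2$ by a constant times each of

$$\|u\|_{L^2}\|h\|_{C^1},\qquad\|u\|_{C^1}\|h\|_{L^2},\qquad2^{-jn}\big(\|u\|_{C^1}\|h\|_{H^n}+\|u\|_{H^n}\|h\|_{C^1}\big).$$

The first bound holds for both terms of the commutator separately.

In a chart write $\partial_u=\tilde u\cdot\nabla$ and $z=\chi_ah$. A component of $B$ has the form

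$$[\tilde u\cdot\nabla,\psi_j*]z+\psi_j*(h\,\partial_u\chi_a),\qquad\psi_j=2^{jd}\psi(2^j\cdot).$$

The commutator here equals $\int\psi_j(y)(\tilde u(x)-\tilde u(x-y))\cdot\nabla z(x-y)\,dy$. Integration by parts gives the second bound. There is no boundary term, because $\psi$ is supported in $\{y_d<0\}$.

For $j=0$ the third bound follows from the second. For $j\ge1$ the moments of $\psi$ of order less than $n$ vanish. So $\psi=\sum_{|\gamma|=n}\partial^\gamma\Psi^\gamma$, with $\Psi^\gamma$ smooth and supported in a small box in $\{y_d<0\}$. Then

$$[\tilde u\cdot\nabla,\psi_j*]z=2^{-jn}\sum_\gamma\Big([\tilde u\cdot\nabla,\Psi^\gamma_j*]\partial^\gamma z-\Psi^\gamma_j*[\partial^\gamma,\tilde u\cdot\nabla]z\Big).$$

Estimate the first term as before and the second by Moser's commutator inequality. The term $\psi_j*(h\,\partial_u\chi_a)$ is $\lesssim2^{-jn}\|h\,\partial_u\chi_a\|_{H^n}$, to which Moser's product inequality applies. This proves the claim.

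Now (2.2) follows from (2.1) and

$$B(u,h)=B(u-S_ju,h)+B(S_ju,h-S_jh)+B(S_ju,S_jh).$$

Next, $G(u)=\mathrm{II}(u,u)+\operatorname{grad}p$, where $\mathrm{II}$ is the second fundamental form of the embedding and

$$\Delta p=\operatorname{tr}(\nabla u\circ\nabla u)+\mathrm{Ric}(u,u),\qquad\partial_\nu p=-\langle u,\nabla_u\nu\rangle\quad\text{on }\partial K.$$

These formulas extend $G$ to a bilinear map on arbitrary $\mathbb R^m$-valued functions: project the arguments to $TK$, and subtract a constant to make the Neumann problem solvable. Elliptic regularity, the trace theorem and Moser's inequality give

$$\|G(a,b)\|_{H^1}+\|G(b,a)\|_{H^1}\lesssim\|a\|_{H^1}\|b\|_{C^1},\qquad\|G(a,a)\|_{H^n}\lesssim\|a\|_{C^1}\|a\|_{H^n}.$$

Splitting $G(u,u)$ in the same way as $B$ proves the first part of (2.3).

Finally $[u,u']\in\mathfrak X^0_\mu$. Hence $G(u)-G(u')=(1-\Pi)\partial_{u-u'}(u+u')$, which gives the second part. ∎

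## 3 Stochastic integrals along all trajectories

**3.1 (The integral).** Extend functions from $K$ to $\tilde K$ by a linear operator bounded on $H^k$ for $0\le k\le n$. Compose with the nearest-point projection onto $\tilde K$ and multiply by a cut-off. This gives a compactly supported extension $\hat g$ of $g$ to $\mathbb R^m$.

Let $F$ be a continuous path in $H^\ell(K)$ with $\ell>d/2+1$, and let $X$ be a Lipschitz curve in $\mathbb R^m$. Define

$$I_{t',t}(F,X)=\hat F_t(X_t)-\hat F_{t'}(X_{t'})-\int_{t'}^tD\hat F_\tau(X_\tau)\dot X_\tau\,d\tau.$$

This is continuous in $X$ under uniform convergence with bounded Lipschitz constants. Suppose $F=\sum_k\beta_kg_k$ is a Wiener process and $X$ is adapted. Then the product rule shows that $I_{0,t}(F,X)$ is the Itô integral $\sum_k\int_0^t\hat g_k(X)\,d\beta_k$.

**3.2 Lemma (Chaining).** *Let $T,C_0\ge1$ and $0<\sigma<1$. Let $\mathcal Y_R$, $R=1,2,4,\dots$, be subsets of a metric space. Assume that for $0<\varepsilon\le1$ the set $\mathcal Y_R$ contains an $\varepsilon$-net of at most $\exp(C_0(R/\varepsilon)^{2\sigma})$ points.*

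*Let $X^Y$ be adapted $\mathbb R^m$-valued processes on $[0,T]$. Assume that, outside one null set, the paths $X^Y$ with $Y\in\mathcal Y_R$ have a common Lipschitz constant, and*

$$\|X^Y-X^{Y'}\|_\infty\le C_0\operatorname{dist}(Y,Y').$$

*Let $N\ge1$ and $F=\sum_k\beta_kg_k$, with*

$$q^2=\sum_k\big(\|g_k\|_{L^2}^2+N^{-2n}\|g_k\|_{H^n}^2\big)<\infty.$$

*Then there are a deterministic function $Q$ on $\mathbb R^m$ and a random variable $\xi\ge0$ with*

$$\|Q\|_{L^2(K)}\le Cq,\qquad\sup Q\le CN^{d/2}q,\qquad\mathbb E\xi\le C,$$

*such that almost surely, for all $R$, all $Y\in\mathcal Y_R$ and all $t\le T$,*

$$|I_{0,t}(F,X^Y)|^2\le\xi\,(RN)^{2\sigma}\Big(q^2+\int_0^tQ(X^Y_\tau)^2\,d\tau\Big). \tag{3.1}$$

*The constant $C$ does not depend on $F$ or $N$.*

*Proof.* We may take $F$ scalar and $q>0$. Put

$$Q(x)^2=\sum_k\sup_{|y-x|\le1/N}\big(|\hat g_k(y)|^2+N^{-2}|D\hat g_k(y)|^2\big).$$

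The bounds on $Q$ follow from Sobolev's inequality on balls of radius comparable to $1/N$ in $\tilde K$.

A continuous martingale $M$ starting at zero satisfies

$$\mathbb P\big(\exists t: M_t^2>2\ell v,\ \langle M\rangle_t\le v\big)\le2e^{-\ell}.$$

Suppose $\langle M\rangle_T\le2^Da$ with $D\in\mathbb N$, and take $v=a,2a,\dots,2^Da$. Outside an event of probability $2(D+1)e^{-\ell}$ we get

$$M_t^2\le4\ell\,(a+\langle M\rangle_t)\quad\text{for all }t\le T. \tag{3.2}$$

Let $\mathcal N_{R,i}\subset\mathcal Y_R$ be nets of mesh $\varepsilon_i=2^{-i}/(4C_0N)$, and put $\ell_{R,i}=(RN2^i)^{2\sigma}$. At level $0$ consider the martingales $I_{0,\cdot}(F,X^{Y'})$ with $Y'\in\mathcal N_{R,0}$. At level $i\ge1$ consider the differences

$$I_{0,\cdot}(F,X^{Y'})-I_{0,\cdot}(F,X^{Y''}),\qquad Y'\in\mathcal N_{R,i},\quad Y''\in\mathcal N_{R,i-1},\quad\operatorname{dist}(Y',Y'')\le3\varepsilon_i.$$

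Level $i$ contains at most $e^{C\ell_{R,i}}$ martingales, each with bracket at most $C4^{-i}N^dq^2$. Apply (3.2) to them with $a=4^{-i}q^2$ and $\ell=\theta\ell_{R,i}$. For $\theta$ larger than a constant, the total probability of failure is at most

$$C\log(2N)\sum_{R,i}e^{-(\theta-C)\ell_{R,i}}\le Ce^{-\theta/2}.$$

So the least positive integer $\theta$ for which all these inequalities hold has bounded expectation.

Given $Y\in\mathcal Y_R$, choose $Y^i\in\mathcal N_{R,i}$ within $\varepsilon_i$ of $Y$. By 3.1, $I_{0,t}(F,X^{Y^i})\to I_{0,t}(F,X^Y)$. All the curves $X^{Y^i}$ stay within $1/N$ of $X^Y$, and $\|X^{Y^i}-X^{Y^{i-1}}\|_\infty\le2^{-i}/N$. Thus the level $i$ term of the telescoping sum has bracket at most $4^{-i}\int_0^tQ(X^Y)^2$. Therefore

$$|I_{0,t}(F,X^Y)|\le2\theta^{1/2}(RN)^\sigma\sum_{i\ge0}2^{-i(1-\sigma)}\Big(q^2+\int_0^tQ(X^Y)^2\Big)^{1/2}.$$

Take $\xi=C\theta$. ∎

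**3.3 (A family containing the particle paths).** Put

$$\mathcal Y_R=\Big\{Y\in W^{2,1}([0,T],\mathbb R^m):|Y_0|+|\dot Y_0|+\int_0^T|\ddot Y|\le R\Big\},$$

with the uniform distance. By the Birman–Solomjak theorem [BS], this set has $\varepsilon$-nets of at most $\exp(C(R/\varepsilon)^{1/2})$ points.

For $\Lambda\in\mathbb N$, let $T_\Lambda$ be the first time at which $\|\hat W\|_{C^1}$ reaches $\Lambda$. Let $X^Y$ solve

$$X^Y_t=Y_t+\int_0^t\hat W_{\tau\wedge T_\Lambda}(X^Y_\tau)\,d\tau. \tag{3.3}$$

For deterministic $Y$ this process is adapted. By Gronwall's lemma the family satisfies the assumptions of Lemma 3.2 with $\sigma=1/4$. For almost every $\omega$, some $\Lambda$ satisfies $T_\Lambda>T$.

Let $J$ be a compact interval. A field $u\in C(J,C^1\cap\mathfrak X^0_\mu)$ has a volume-preserving flow $\Phi$. We set

$$b_j(F,u,J)=\sup_{t',t\in J}\big\|x\mapsto I_{t',t}(\Delta_jF,\Phi_\cdot(x))\big\|_{L^2(K)}.$$

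This does not depend on the starting time of the flow. We call $u$ *admissible* if $v=u-W$ belongs to $W^{1,1}(J,C^0)$, and then put

$$R(u)=1+\sup_J\|v\|_{C^1}^2+\int_J\|\partial_tv\|_{C^0}.$$

No measurability in $\omega$ is required of $u$.

**3.4 Proposition.** *There are processes $W^l=S_{k_l}W$, $l\geq1$, and an event $\Omega_0$ of probability one on which the following holds for every $T$. We have $W^l\to W$ in $C([0,T],H^r)$. Moreover there is a sequence $(a_j)$, depending on $\omega$ and $T$, such that*

$$\sum_j4^{j(r-1/4)}a_j^2<\infty,\qquad b_j(F,u,J)\le a_jR(u)^{1/4}$$

*for all $F\in\{W,W^1,W^2,\dots\}$, all compact $J\subset[0,T]$ and all admissible $u$ on $J$.*

*Proof.* Put $W^0=0$, and choose $k_l$ so that $F^l=W^l-W^{l-1}$ satisfies $\mathbb E\|F^l_1\|_{H^r}^2\le C4^{-l}$. Doob's inequality gives the stated convergence.

Fix $T,\Lambda\in\mathbb N$. Apply Lemma 3.2 to the family (3.3) and the process $\Delta_jF^l$, with $N=2^j$. This gives $q_{j,l}$, $Q_{j,l}$ and $\xi_{j,l}$. By (2.1) and Lemma 2.2,

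$$\sum_j4^{jr}q_{j,l}^2\le C4^{-l}.$$

So $A_{j,l}=\xi_{j,l}^{1/2}2^{j/4}q_{j,l}$ satisfies

$$\mathbb E\sum_l\Big(\sum_j4^{j(r-1/4)}A_{j,l}^2\Big)^{1/2}<\infty.$$

Let $\Omega_0$ be the event on which, for all $T$ and $\Lambda$, this sum is finite and all the bounds (3.1) and the convergence hold.

Fix $\omega\in\Omega_0$ and $\Lambda$ with $T_\Lambda>T$. Given an admissible $u$ on $J$, extend $v$ continuously to $[0,T]$, constant in time on each side of $J$. Extend $u$ as $W+v$, and let $\Phi$ be its flow from time $0$. Then $\Phi_\cdot(x)=X^Y$, where

$$Y_t=x+\int_0^tv_\tau(\Phi_\tau(x))\,d\tau,\qquad\ddot Y=(\partial_tv+\partial_uv)(\Phi(x)).$$

Hence $Y\in\mathcal Y_R$ for some $R\le C(\omega,T)R(u)$, uniformly in $x$.

Integrate (3.1) over $x\in K$. Since $\Phi$ preserves volume,

$$\int_K\int_0^tQ_{j,l}(\Phi_\tau(x))^2\,d\tau\,d\mu(x)=t\|Q_{j,l}\|_{L^2(K)}^2\le Cq_{j,l}^2.$$

Thus $b_j(F^l,u,J)\le C(\omega,T)A_{j,l}R(u)^{1/4}$. Take $a_j=C(\omega,T)\sum_lA_{j,l}$. ∎

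## 4 Local well-posedness and the no-loss-no-gain theorem

In this section we fix $\omega\in\Omega_0$ and $T$, and constants may depend on them. Intervals $J\subset[0,T]$ are compact, $t_0\in J$, and $d/2+1<s\le r$.

### The linear equation

Let $u\in C(J,C^1)\cap L^\infty(J,\mathfrak X^s_\mu)$, $g\in L^1(J,H^s)$ and $F\in\{0,W,W^1,W^2,\dots\}$. We consider

$$dh+\partial_uh\,dt=g\,dt+dF. \tag{4.1}$$

**4.1 Lemma.** *Let $h\in C(J,C^1)\cap L^\infty(J,H^s)$ solve (4.1), and write $b_j=b_j(F,u,J)$. Then*

$$\|\Delta_jh(t)\|_{L^2}\le\|\Delta_jh(t_0)\|_{L^2}+b_j+C\Big|\int_{t_0}^t\big(E_j(g)+\|u\|_{C^1}E_j(h)+\|h\|_{C^1}E_j(u)\big)\,d\tau\Big|. \tag{4.2}$$

*If $(2^{js}b_j)\in\ell^2$, then $h\in C(J,H^s)$ and*

$$\sup_J\|h\|_{H^s}\le C\big(\|h(t_0)\|_{H^s}+\|g\|_{L^1H^s}+\|(2^{js}b_j)\|_{\ell^2}\big)\exp\big(C|J|\,\|u\|_{L^\infty H^s}\big). \tag{4.3}$$

*Proof.* The function $\Delta_j(h-F)$ belongs to $W^{1,1}(J,C^1)$. Differentiating it along the flow $\Phi$ started at $t_0$ gives

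$$(\Delta_jh)(t,\Phi_t)=\Delta_jh(t_0)+\int_{t_0}^t\big(\Delta_jg+[\partial_u,\Delta_j]h\big)(\tau,\Phi_\tau)\,d\tau+I_{t_0,t}(\Delta_jF,\Phi).$$

Take $L^2$ norms and use (2.1) and (2.2) to get (4.2). Lemma 2.2 and the inequalities of Minkowski and Gronwall give (4.3). They also give

$$\sum_j4^{js}\sup_J\|\Delta_jh\|_{L^2}^2<\infty.$$

Each $\Delta_jh$ is continuous in $L^2$, so $h$ is continuous in $H^s$. ∎

**4.2 Lemma.** *Suppose that $F=0$, or that $F=W$, $u$ is admissible and $s\le r-1/4$. Then (4.1) has a unique solution $h\in C(J,H^s)$ for each $h(t_0)\in H^s$.*

*Proof.* Any such solution satisfies

$$h(t,\Phi_t)=h(t_0)+\int_{t_0}^tg(\tau,\Phi_\tau)\,d\tau+I_{t_0,t}(F,\Phi). \tag{4.4}$$

This gives uniqueness.

Let $F=0$. Replace $u$, $g$, $h(t_0)$ by $\Pi S_ku$, $S_kg$, $S_kh(t_0)$. Formula (4.4) then defines spatially smooth solutions. They are bounded in $H^s$ by (4.3). They converge uniformly, because $\Pi S_ku\to u$ in $C(J,C^1)$. By interpolation they converge in $C(J,C^1)$, and Lemma 4.1 applies to the limit.

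For $F=W^l$, apply the case $F=0$ to $h-W^l$, with source $g-\partial_uW^l\in L^1H^s$. The resulting solutions are bounded in $H^s$ uniformly in $l$, by (4.3) and Proposition 3.4. By (4.4) they converge uniformly as $l\to\infty$. We conclude as before. ∎

**4.3 Lemma.** *Let $u$ be an $H^s$-solution of (1.1) on $J$, with $f\in L^1(J,\mathfrak X^s_\mu)$. Put $b_j=b_j(W,u,J)$. For every weight with $\lambda_{j+1}\ge2^s\lambda_j$,*

$$\sup_J\|u\|_\lambda\le C\Big(\|u(t_0)\|_\lambda+\int_J\|f\|_\lambda+\|(\lambda_jb_j)\|_{\ell^2}\Big)\exp\Big(C\int_J\|u\|_{C^1}\Big).$$

*Proof.* Use (4.2) with $h=u$ and $g=G(u)+f$, together with (2.3). Sum against the truncated weight

$$\lambda^k_j=\min(\lambda_j,2^{s(j-k)}\lambda_k),$$

for which $\sup_J\|u\|_{\lambda^k}$ is finite. Lemma 2.2 and Gronwall's lemma give the claim for $\lambda^k$, with constants independent of $k$. Let $k\to\infty$ and use monotone convergence. ∎

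### The Euler equations

**4.4 Theorem.** *Let $\omega\in\Omega_0$ and $d/2+1<s\le r-1/4$. Let $t_0\ge0$, $u_0\in\mathfrak X^s_\mu$ and $f\in L^1_{\rm loc}([0,\infty),\mathfrak X^s_\mu)$.*

1. *There is a unique maximal $H^s$-solution with $u(t_0)=u_0$. Its interval of existence $J_*$ is relatively open in $[0,\infty)$.*
2. *If $t_*\notin J_*$ is a finite endpoint of $J_*$, then $\big|\int_{t_0}^{t_*}\|u\|_{C^1}\big|=\infty$.*
3. *Let $J\subset J_*$ be a compact interval containing $t_0$. For data near $(u_0,f)$ in $\mathfrak X^s_\mu\times L^1(J,\mathfrak X^s_\mu)$, the solution exists on $J$ and depends continuously on the data in $C(J,H^s)$.*

In particular, the maps $u(t_0)\mapsto u(t)$ are homeomorphisms between open subsets of $\mathfrak X^s_\mu$. They satisfy the flow property for all times simultaneously.

*Proof.* **Step 1: Local existence.** Choose $C_1$ with $\|\Pi\partial_uh\|_{H^{s-1}}\le C_1\|u\|_{H^s}\|h\|_{H^s}$. Let $\mathcal C$ be the set of $u\in C(J,\mathfrak X^0_\mu)$ such that $\sup_J\|u\|_{H^s}\le M$ and such that $v=u-W$ satisfies

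$$\|v(t)-v(t')\|_{H^{s-1}}\le\int_{t'}^t\big(\|f\|_{H^{s-1}}+C_1M^2\big)\,d\tau\qquad(t'\le t).$$

This set is closed in $C(J,L^2)$. For large $M$ it contains $u_0+W-W_{t_0}$. Since $H^{s-1}\subset C^0$, its elements are admissible with $R(u)\le C(1+M)^2$. Here $C$ depends also on a bound for $\|f\|_{L^1(0,T;H^s)}$.

For $u\in\mathcal C$, solve (4.1) with $F=W$, $g=G(u)+f$ and $h(t_0)=u_0$. By (4.3) and Proposition 3.4,

$$\sup_J\big(\|h\|_{H^s}+\|\Pi h\|_{H^s}\big)\le C\big(\|u_0\|_{H^s}+\|f\|_{L^1H^s}+|J|M^2+(1+M)^{1/2}\big)e^{CM|J|}.$$

Choose $M$ large and then $|J|\le\delta$ small, so that the right side is at most $M$. Since $\partial_t(\Pi h-W)=f-\Pi\partial_uh$, we get $\Pi h\in\mathcal C$.

For two fields $u,u'\in\mathcal C$,

$$(\partial_t+\partial_u)(h-h')=G(u)-G(u')-\partial_{u-u'}h'.$$

By (2.3), $\sup_J\|h-h'\|_{L^2}\le CM|J|\sup_J\|u-u'\|_{L^2}$. After reducing $\delta$, the map $u\mapsto\Pi h$ is a contraction.

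At its fixed point, $e=h-u=(1-\Pi)h$ satisfies $\partial_te=-(1-\Pi)\partial_ue$ and $e(t_0)=0$. Since $\langle\partial_ue,e\rangle_{L^2}=0$, we have $e=0$. Thus $u=h$ is an $H^s$-solution.

The numbers $M$ and $\delta$ are uniform for $t_0\le T$ and bounded data. Together with (1.2), this proves part 1.

**Step 2: Continuation.** Let $J\subset J_*$ and $y=\sup_J\|u\|_{H^s}$. The equation shows that $u$ is admissible with $R(u)\le C(1+y)^2$. Lemma 4.3 and Proposition 3.4 give

$$y\le C(1+y^{1/2})\exp\Big(C\int_J\|u\|_{C^1}\Big).$$

Hence

$$y\le C\exp\Big(C\int_J\|u\|_{C^1}\Big), \tag{4.5}$$

with $C$ independent of $J\subset[0,T]$. The uniform existence time of Step 1 now gives part 2.

**Step 3: Continuity.** Let $(u_0^i,f^i)\to(u_0,f)$, and first work on an interval from Step 1. There the solutions $u^i$ are bounded in $H^s$, and $b_j(W,u^i,J)\le Ca_j$. By (1.2), $u^i\to u$ in $C(J,L^2)$.

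The dyadic $H^s$ tails of the convergent data tend to zero uniformly in $i$. Choose $j_1<j_2<\cdots$ such that the tails from $j_k$ onwards of $u_0^i$, of $f^i$ in $L^1_t$, and of $(2^{js}a_j)$ are at most $2^{-k}$. Put

$$\lambda_j=2^{js}\big(1+\#\{k:j_k\le j\}\big).$$

Lemma 4.3 bounds $\sup_J\|u^i\|_\lambda$ uniformly in $i$. Since $2^{-js}\lambda_j\to\infty$, we get $u^i\to u$ in $C(J,H^s)$. Finitely many repetitions prove part 3. ∎

**4.5 Theorem.** *Let $\omega\in\Omega_0$, $d/2+1<s<s'\le r-1/4$ and $f\in L^1_{\rm loc}([0,\infty),\mathfrak X^{s'}_\mu)$. Let $u$ be a maximal $H^s$-solution on $J_*$. If $u(t_1)\in H^{s'}$ for some $t_1\in J_*$, then $u\in C(J_*,H^{s'})$ and $u$ is a maximal $H^{s'}$-solution.*

*Proof.* Let $J\subset J_*$ be a compact interval containing $t_1$. The solution is admissible on $J$, so $(2^{js'}b_j)\in\ell^2$ by Proposition 3.4. Lemma 4.3 with $\lambda_j=2^{js'}$ bounds $u$ in $H^{s'}$ on $J$. Lemma 4.1 gives continuity. Maximality follows because every $H^{s'}$-solution is an $H^s$-solution. ∎

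## 5 Applications to the Lagrangian form and to two-dimensional flows

**5.1 (Adaptedness).** Let $f$ be deterministic and let $u_0$ be $\mathcal F_{t_0}$-measurable. Consider the triples consisting of a path in $C([t_0,t],\mathfrak X^r_\mu)$, an initial value, and a corresponding $H^s$-solution on $[t_0,t]$. They form a closed subset of a Polish space. By (1.2), its projection onto the first two entries is injective. By the Lusin–Souslin theorem, this projection has a Borel image and a Borel inverse.

Hence $\sup J_*$ is a stopping time and $u$ is adapted for $t\geq t_0$. The exit times from large balls of $H^s$, capped at large constants, announce $\sup J_*$. So $u$ is a maximal probabilistically strong solution.

**5.2 (Lagrangian form).** Let $s$ be an integer, as in [BMS], and let $\Phi$ be the flow of $u$ from time $t_0$. Its inverse solves (4.1) with $g=F=0$, starting from the inclusion $K\subset\mathbb R^m$. Thus $\Phi^{-1}\in C(J_*,H^s)$ by Lemma 4.2.

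Inversion and composition are continuous in $H^s$ [EM]. Therefore $\eta=(\Phi,V)$, with $V=u\circ\Phi$, is a continuous curve in $T\mathrm{Diff}^s_\mu(K)$. By (4.4),

$$\dot\Phi=V,\qquad V_t=u_0+\int_{t_0}^t(G(u)+f)\circ\Phi\,d\tau+I_{t_0,t}(W,\Phi).$$

For adapted data the last term is an Itô integral. It has no Stratonovich correction, since $\Phi$ is $C^1$ in time. This is the Lagrangian equation of [BMS], written in the embedding. Since $u=V\circ\Phi^{-1}$, maximal existence and Theorem 4.5 hold for $\eta$ as well.

**5.3 Corollary.** *In part 2 of Theorem 4.4, $\|u\|_{C^1}$ may be replaced by $\|\operatorname{curl}u\|_{C^0}$. If $d=2$, then almost surely $J_*=[0,\infty)$ for all data.*

*Proof.* The energy estimate for $v=u-W$ bounds $\|u\|_{L^2}$ on bounded time intervals. We use the classical inequality

$$\|u\|_{C^1}\le C\big(1+\|u\|_{L^2}+\|\operatorname{curl}u\|_{C^0}\big)\log(e+\|u\|_{H^s}),\qquad u\in\mathfrak X^s_\mu,$$

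see [Tay, Chapter 17, §§2–3] and [Fer]. Inserting it in the logarithm of (4.5) and applying Gronwall's lemma proves the first claim.

Let $d=2$ and $\zeta=\operatorname{curl}u$. For a compact interval $J\subset J_*\cap[0,T]$ containing $t_0$, put $Z=\sup_J\|\zeta\|_{C^0}$. Elliptic $L^p$ estimates give

$$\|G(u)\|_{C^0}\le C\|u\|_{W^{1,6}}^2\le C(1+Z)^2.$$

Along a trajectory $X$, the derivative of $v(X)$ is $(f+G(u)-\partial_uW)(X)$. Extend the curve $v(X)$ by constants outside $J$, and continue $X$ by (3.3). This shows that $X=X^Y$ on $J$, with $Y\in\mathcal Y_R$ and $R\le C(1+Z)^2$.

Apply Lemma 3.2 to $(S_j-S_{j-1})\operatorname{curl}W$ with $N=2^j$. Here $q\lesssim2^{-j(r-1)}$ and $\sup Q\lesssim2^jq$. Since $r>9/4$, the resulting bounds are almost surely summable in $j$. Outside one further null set, therefore,

$$\sup_j|I_{t_0,t}(S_j\operatorname{curl}W,X)|\le CR^{1/4}.$$

Now apply $S_j$ to $d\zeta+\partial_u\zeta\,dt=\operatorname{curl}f\,dt+d\operatorname{curl}W$ and integrate along $X$. As in Lemma 2.3, $\|[\partial_u,S_j]\zeta\|_{C^0}\lesssim\|u\|_{C^1}\|\zeta\|_{C^0}$. This commutator tends to zero for smooth $\zeta$, hence for continuous $\zeta$. In the limit we obtain $Z\le C+C(1+Z)^{1/2}$. So $Z$ is bounded independently of $J$. ∎

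## 6 Optimality of the exponent 1/4

**6.1 Theorem.** *Let $K$ be arbitrary, $s>d/2+1$ and $0\le\sigma<1/4$. There is an $\mathfrak X^{s+\sigma}_\mu$-valued Wiener process with the following property. Almost surely there is $f\in C([0,1],\mathfrak X^s_\mu)$ such that (1.1) has a solution on $[0,1]$ with $u(0)=0$ and $u(t)\notin H^s$ for all $t\in(0,1]$.*

By (1.2), these data have no $H^s$-solution on any interval $[0,t]$. Applied with $s'$ in place of $s$, the theorem also shows that Theorem 4.5 is optimal.

*Proof.* **Step 1: The noise.** Choose an interior chart in which $\mu=dx$. Then every compactly supported field $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$ is divergence-free. In a compact part of the chart choose disjoint balls $B(p_j,4\delta_j)$, with $\delta_j=c2^{-j}$. Put $\chi_j=\chi((x-p_j)/\delta_j)$ for a fixed nonzero real $\chi\in C_c^\infty(B(0,1))$.

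Fix $0<\varepsilon<1/4-\sigma$. Suppressing the index $j$, put

$$N=2^{j^2},\qquad h=N^{-1/2+\varepsilon},\qquad A=N^{-s-1/4+\varepsilon}.$$

We use only indices with $1/N<\delta_j$. The symbol $\preceq$ denotes an inequality up to a factor $e^{Cj}$, where $C$ may depend on $\omega$ and on the number of derivatives. Such factors are negligible against any positive power of $N$. Define

$$W=\sum_j\beta_jw_j,\qquad w_j=AN^{-1}\nabla^\perp(\chi_j\cos Nx_1).$$

Since $\|w_j\|_{H^{s+\sigma}}\preceq N^{\sigma-1/4+\varepsilon}$, this is an $\mathfrak X^{s+\sigma}_\mu$-valued Wiener process.

By Borel–Cantelli, for all large $j$ the oscillation of $\beta_j$ on subintervals of $[0,1]$ of length $h$ is at most $j^2h^{1/2}$. Integrating by parts on consecutive such intervals gives, simultaneously for all $\varphi\in C^1$ and $t\le1$,

$$\Big|\int_0^t\varphi\,d\beta_j\Big|\preceq h^{-1/2}\big(\|\varphi\|_\infty+h\|\dot\varphi\|_\infty\big). \tag{6.1}$$

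**Step 2: The control.** Fix a nonzero $\vartheta\in C_c^\infty((0,1))$ with $0\le\vartheta\le1$. Put

$$\gamma_{j,i}=\int\sin\vartheta(t/h-i)\,d\beta_j(t),\qquad X_j(t)=N^{-1}\sum_{i\ge0}\operatorname{sgn}(\gamma_{j,i})\,\vartheta(t/h-i).$$

Then $|X_j|\le1/N$, $|\dot X_j|\lesssim N^{-1/2-\varepsilon}$ and $|\ddot X_j|\lesssim N^{-2\varepsilon}$.

For fixed $j$, the $\gamma_{j,i}$ are independent centred Gaussians whose variance is a fixed multiple of $h$. Moreover

$$\mathcal S_j(t):=\int_0^t\sin(NX_j)\,d\beta_j=\sum_{i<\lfloor t/h\rfloor}|\gamma_{j,i}|+O(j^2h^{1/2}).$$

Apply Chebyshev's inequality and Borel–Cantelli at rational times, and use that the sum is monotone in $t$. Almost surely, for every $t\in(0,1]$,

$$\mathcal S_j(t)\ge c\,t\,h^{-1/2}\quad\text{for all large }j. \tag{6.2}$$

**Step 3: The solution.** Choose divergence-free fields $V_j$ supported in $B(p_j,4\delta_j)$ and equal to $e_1$ on $B(p_j,3\delta_j)$, with $\|V_j\|_{C^k}\preceq1$. They are obtained by cutting off a linear stream function. Define

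$$U_j=\dot X_jV_j,\qquad z_j(t,x)=\int_0^tw_j\big(x+(X_j(\tau)-X_j(t))e_1\big)\,d\beta_j(\tau).$$

The field $z_j$ is divergence-free and supported in $B(p_j,2\delta_j)$. It solves

$$dz_j+\dot X_j\partial_1z_j\,dt=w_j\,d\beta_j.$$

By (6.1), $\|z_j\|_{C^k}\preceq N^kAh^{-1/2}=N^{k-s+\varepsilon/2}$.

Thus $u=\sum_j(U_j+z_j)$ converges in $C([0,1],C^1)$, and $u(0)=0$. The summands have disjoint supports. Writing $\Gamma$ for the Christoffel form, we see that $u$ solves (1.1) with

$$f=\Pi\sum_j\Big(\ddot X_jV_j+\nabla_{U_j}U_j+2\Gamma(U_j,z_j)+\nabla_{z_j}z_j\Big).$$

By interpolation, the $H^s$ norms of the four terms are respectively $\preceq$

$$N^{-2\varepsilon},\qquad N^{-1-2\varepsilon},\qquad N^{-1/2-\varepsilon/2},\qquad N^{1-s+\varepsilon}.$$

Hence $f\in C([0,1],\mathfrak X^s_\mu)$.

**Step 4: Loss of regularity.** Let $u^{(2)}$ be the second component of $u$ in the chart, and put $\mathcal C_j(t)=\int_0^t\cos(NX_j)\,d\beta_j$. For $x\in\operatorname{supp}\chi_j$, (6.1) gives

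$$u^{(2)}(t,x+X_j(t)e_1)=-A\chi_j(x)\big(\mathcal C_j(t)\sin Nx_1+\mathcal S_j(t)\cos Nx_1\big)+\rho_j,$$

where $|\rho_j|\preceq AN^{-1}h^{-1/2}$ and $|\mathcal C_j|\preceq h^{-1/2}$.

Test this identity against $\chi_j\cos Nx_1$, whose $H^{-s}(\mathbb R^d)$ norm is $\preceq N^{-s}$. For large $j$,

$$\int\chi_j^2\cos^2Nx_1\ge e^{-Cj},\qquad\Big|\int\chi_j^2\sin Nx_1\cos Nx_1\Big|\preceq N^{-1}.$$

By (6.2), for all large $j$,

$$\|u(t)\|_{H^s}\ge e^{-Cj}\,t\,N^sAh^{-1/2}=e^{-Cj}\,t\,N^{\varepsilon/2}.$$

The right side tends to infinity. ∎

## 7 The equations without force

**7.1 Theorem.** *Let $s>(5d+1)/2$, $\sigma=d/(2s-d-1)$ and $r\ge s+\sigma$. Almost surely, the conclusions of Theorem 4.4 hold in $H^s$ for all $t_0$ and $u_0$, with $f=0$ fixed.*

*Proof.* Theorem 4.4 applies at the index $s_1=s-1/2$. Fix integers $T$ and $M<M'$, and a rational $t_1\in[0,T]$. Let $B$ be the closed ball of radius $M$ in $\mathfrak X^{s_1}_\mu$.

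For each point of a countable dense subset of $B$, start the solution at time $t_1$ and take the first time at which its $H^{s_1}$ norm exceeds $M'$. Let $T'$ be the infimum of these times, capped at $T$. By 5.1 it is a stopping time. By Theorem 4.4, every solution starting in $B$ exists on $[t_1,T']$ and has norm at most $M'$ there.

Index the adapted curves $t\mapsto\Phi^{u_0}_{(t\vee t_1)\wedge T'}(x)$ by $(u_0,x)\in B\times K$, with distance

$$\|u_0-u_0'\|_{L^2}^\theta+|x-x'|,\qquad\theta=1-\frac d{2s_1}.$$

By (1.2), the inequality $\|h\|_{C^0}\lesssim\|h\|_{L^2}^\theta\|h\|_{H^{s_1}}^{1-\theta}$ and Gronwall's lemma, the curves are Lipschitz in the index, with a deterministic constant.

The ball $B$ has $\varepsilon$-nets in $L^2$ of at most $\exp(C\varepsilon^{-d/s_1})$ points [BS]. Since $d/(\theta s_1)=2\sigma$, Lemma 3.2 applies with $\mathcal Y_R=B\times K$. Integrate its bound over $x$ as in Proposition 3.4. Almost surely we obtain

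$$b_j(W,u,[t_1,T'])\le a_j',\qquad\sum_j4^{js}(a_j')^2<\infty,$$

for all solutions starting in $B$. Discard the null sets for all choices of $T,M,M',t_1$.

For given $\omega,T,M$, Step 1 of Theorem 4.4 provides $M'$ and $\delta>0$ with $T'\ge(t_1+\delta)\wedge T$ for every $t_1$. So any compact interval $J$ in the lifespan of an $H^{s_1}$-solution is covered by finitely many intervals of the above kind. Thus $(2^{js}b_j(W,u,J))$ has an $\ell^2$ majorant, common to all nearby solutions.

Lemmas 4.3 and 4.1 now show that $u\in C(J,H^s)$ whenever $u_0\in H^s$. The argument of Step 3 of Theorem 4.4 gives continuous dependence. The continuation criterion is inherited from $H^{s_1}$. ∎

**7.2 Theorem.** *Give $K=(\mathbb R/2\pi\mathbb Z)^d$ the metric $\alpha\,dx^2+\alpha^{-1}dy^2$ in the first two coordinates, where $\alpha=2+\sin x$, and the flat metric in the others. Let $s>d/2+1$ and $r=s+1/(64s)$. There is an $\mathfrak X^r_\mu$-valued Wiener process with the following property. Almost surely, for some $u_0\in\mathfrak X^s_\mu$, equation (1.1) with $f=0$ has no $H^s$-solution on any interval $[0,t]$.*

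*Proof.* **Step 1: A reduced system.** Consider fields

$$u=\dot X(t)\,\partial_x+\alpha\,\theta(t,x)\,\partial_y,\qquad W=\alpha\,w(t,x)\,\partial_y.$$

They are divergence-free. The one-form of $u$ is $u^\flat=\alpha\dot X\,dx+\theta\,dy$, and its exterior derivative contracted with $u$ is $\dot X\theta_x\,dy-\alpha\theta\theta_x\,dx$. So (1.1) with $f=0$ holds if

$$d\theta+\dot X\theta_x\,dt=dw,\qquad\ddot X=-\frac1{8\pi}\int_0^{2\pi}\theta^2\cos x\,dx.$$

The second equation says that the remaining multiple of $dx$ is exact. For $\theta=2\operatorname{Re}\sum_{k\ge2}\theta_ke^{ikx}$, it reads $\ddot X=-\frac12\operatorname{Re}\sum_k\theta_k\bar\theta_{k+1}$.

Put $p=s+r+2$ and $\nu=6p+26$. Since $s>2$, we have $(r-s)\nu<1/2$. For each $j\geq1$ put $L=2^j$, and choose $N_j\in5\mathbb N+3$ with $L^\nu\le N_j\le L^\nu+5$. With independent complex Brownian motions $Z_k$, let $w=2\operatorname{Re}\sum_kc_kZ_ke^{ikx}$, where

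$$c_k=k^{-r-1}\quad(k\in5\mathbb N),\qquad c_{N_j}=N_j^{-r}/j,\qquad c_k=0\ \text{otherwise}.$$

Then $W$ is an $\mathfrak X^r_\mu$-valued Wiener process.

Let $\mathcal G$ be the Hilbert space of real sequences $(\gamma_k)_{k\in5\mathbb N}$ with $\sum k^{2s}\gamma_k^2<\infty$. To $\gamma\in\mathcal G$ associate the data $X_0=\dot X_0=0$ and $\theta_{k+1}(0)=\gamma_k$, with all other modes zero. The only pairs of neighbouring active modes are $(k,k+1)$ with $k\in5\mathbb N$. For deterministic, finitely supported $\gamma$ the system therefore becomes

$$\ddot X=-\tfrac12\operatorname{Re}(e^{iX}\Xi),\qquad\Xi_t=\sum_{k\in5\mathbb N}\gamma_kc_k\int_0^te^{ikX}\,dZ_k, \tag{7.1}$$

$$\theta_k(t)=e^{-ikX_t}\Big(\theta_k(0)+c_k\int_0^te^{ikX}\,dZ_k\Big).$$

The process $\Xi$ is a constant multiple of a complex Brownian motion. So this finite-dimensional equation for $X$ has a global solution, and it yields a global $H^r$-solution $u^\gamma$ of (1.1). Note that $X$ is independent of the $Z_{N_j}$.

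**Step 2: Many separated trajectories.** Fix a finitely supported $\gamma^0$ and $T\in(0,1]$. Constants may depend on them. For large $j$ and $S\subset\{5l:L<l\le2L\}$, put

$$\gamma^S=\gamma^0+L^{-s-1}\mathbf 1_S.$$

These $2^L$ sequences lie within $CL^{-1/2}$ of $\gamma^0$. Write $N=N_j$. We claim that, with probability tending to one as $j\to\infty$,

$$\int_0^T|e^{iNX^S}-e^{iNX^{S'}}|^2\,dt\ge T/4\quad\text{for all }S\ne S'. \tag{7.2}$$

Fix a pair $S\ne S'$ and put $D=X^S-X^{S'}$. By (7.1), $d\ddot D=B\,dt+\Sigma\cdot dZ$, where

$$|\Sigma|^2=\tfrac14\sum_kc_k^2\big|\gamma^S_ke^{i(k+1)X^S}-\gamma^{S'}_ke^{i(k+1)X^{S'}}\big|^2\ge cL^{-2p}.$$

The lower bound comes from any one index in $S\triangle S'$.

Until $|\Xi^S|$ or $|\Xi^{S'}|$ reaches $L$, we have $|B|\le CL^2$, and $\Sigma$ is $CL$-Lipschitz in time. After that stopping time, redefine $D$ by setting $B=0$ and freezing $\Sigma$. The probability that this changes any of the processes on $[0,T]$ is at most $C2^Le^{-cL^2}$.

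Divide $[0,T]$ into steps $[t_i,t_i+h]$ with $h=T/\lceil L^{2p+10}\rceil$. For $t\in[t_i+h/2,t_i+h]$, Taylor's formula writes $D_t$ as the sum of three terms:

- an $\mathcal F_{t_i}$-measurable term;
- the term $\frac12\int_{t_i}^t(t-\tau)^2\,\Sigma_{t_i}\cdot dZ_\tau$, which is conditionally Gaussian with variance at least $cL^{-2p}h^5$;
- an error with conditional first absolute moment at most $CL^2h^3$.

Consequently, for large $j$,

$$\mathbb E[\cos ND_t\mid\mathcal F_{t_i}]\le e^{-cN^2L^{-2p}h^5}+CNL^2h^3\le e^{-cL^2}+CL^{-2}\le\tfrac12.$$

The variables $\int_{t_i+h/2}^{t_i+h}(1-\cos ND)\,dt$ thus lie in $[0,h]$ and have conditional mean at least $h/4$. By Azuma's inequality, their sum exceeds $T/8$ except with probability $e^{-c/h}$. A union bound over the at most $4^L$ pairs proves (7.2).

**Step 3: Norm inflation.** Condition on the $Z_k$ with $k\in5\mathbb N$. The $2^L$ variables $\operatorname{Re}\int_0^Te^{iNX^S}dZ_N$ are then jointly Gaussian and centred, each with variance $T$. On the event (7.2), their mutual $L^2$ distances are at least $\sqrt T/2$.

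By Sudakov's minoration, the expected maximum of $k$ centred jointly Gaussian variables at mutual distance at least $\delta$ is at least $c\delta\sqrt{\log k}$ [LT, Chapter 3]. Together with Gaussian concentration, this shows that our maximum exceeds $c\sqrt L$ with probability tending to one. On that event,

$$\max_S\|u^{\gamma^S}(T)\|_{H^s}\ge cN^sc_N\sqrt L\ge c\,j^{-1}L^{1/2-(r-s)\nu}.$$

The right side tends to infinity. Almost surely, the event occurs for infinitely many $j$.

**Step 4: Baire's theorem.** Fix $\omega$ such that this conclusion holds for all finitely supported rational $\gamma^0$ and all $T=1/M$, $M\in\mathbb N$. Let $\mathcal G_M$ be the set of $\gamma\in\mathcal G$ having a solution on $[0,1/M]$ bounded by $M$ in $H^s$.

By (1.2), interpolation and weak compactness, $\mathcal G_M$ is closed. By Step 3 and uniqueness, it has empty interior. Hence the complement of $\bigcup_M\mathcal G_M$ is residual in $\mathcal G$. Every $\gamma$ in this complement gives an initial value with no $H^s$-solution. ∎
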